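\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Eb}{\overline{E}}

\title{A short proof that viscosity comparison implies\\ uniqueness for martingale problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an operator $A$ acting on the bounded continuous functions of a complete, separable metric space. Costantini and Kurtz proved that, under existence and compactness assumptions, the comparison principle for $\lambda u-Au=h$ forces uniqueness in the martingale problem for $A$. We give a short, self-contained proof. We maximize the discounted payoff over solutions that start \emph{near} a point rather than at the point. The resulting function is upper semicontinuous by construction, and elementary conditioning shows that it dominates the conditional payoff of every solution. This replaces the lemmas from Markov selection theory on which the original proof rests.

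The same function handles their two alternative notions of viscosity solution and their theorem on constrained martingale problems. For the latter, neither compactness nor the discounted moment condition on the local times is needed.
\end{abstract}

\section{Introduction}

A martingale problem describes a process through its infinitesimal behavior. Solutions can often be constructed by approximation, and the harder question is whether the description determines the law of the process. The classical answer involves the resolvent equation
\begin{equation}\label{reso}
\lambda u-Au=h .
\end{equation}
If $u$ is in the domain of $A$ and solves \eqref{reso}, then for every solution $X$ of the martingale problem the payoff $\int_0^\infty e^{-\lambda s}h(X(s))\,ds$ has the same expectation as $u(X(0))$. When this happens for enough $\lambda$ and $h$, uniqueness follows \cite[Section 4.4]{EK86}.

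Costantini and Kurtz \cite[Theorem 3.7]{CK15} showed that \eqref{reso} need not be solved in the domain of $A$. On any complete, separable metric space, under existence and compactness assumptions on the martingale problem, a comparison principle for viscosity subsolutions and supersolutions is enough. The purpose of this note is to give a simpler proof of their theorem, which is contained in Theorem \ref{main} below.

We also recover the variants in \cite{CK15} for stopped and sequential viscosity solutions, and for processes with boundary conditions. In the last case we use fewer hypotheses. Neither the state space nor the set of solutions is assumed compact, and the local times are not assumed to have finite discounted expectations.

The proof in \cite{CK15} works with the largest expected payoff $\pi_+(\mu)$ among solutions with initial distribution $\mu$, and with $u_+(x)=\pi_+(\delta_x)$. Its central step is the representation
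\begin{equation}\label{rep}
\pi_+(\mu)=\int u_+\,d\mu .
\end{equation}
To obtain it, one shows that $\pi_+$ is upper semicontinuous, imports from the theory of Markov selections \cite[Section 4.5]{EK86} the fact that $\pi_+$ is affine, extends this to countable mixtures, and carries out two approximations by partitions. The subsolution property of $u_+$ is then derived by restarting a reweighted process at the exit time from a small ball.

We keep the overall plan of showing that an extremal payoff is a subsolution, but we define that payoff differently. For an open set $U$, let $S(U)$ be the supremum of the expected payoffs of solutions that start in $U$, and let $u(x)$ be the infimum of $S(U)$ over the neighborhoods of $x$. On the event $\{X(t)\in U\}$, the conditional future payoff of a solution cannot exceed $S(U)$: otherwise, conditioning on the event where it does would produce a solution that beats the supremum. Since the topology has a countable base, the conditional payoff is at most $u(X(t))$. This observation replaces \eqref{rep} and all of its ingredients. It gives both the subsolution property and the passage from comparison to uniqueness. The proof of the main theorem uses no stopping times, regular conditional distributions, measurable selections or concatenation of solutions.

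Several ingredients have precedents. Conditioning the initial state on small sets occurs in the proof of \eqref{rep} in \cite[Lemma 3.4]{CK15}, and again in \cite{CK19}, where constrained problems are treated by Markov selection methods. Bouchard and Touzi \cite{BT11} use semicontinuous envelopes and countable coverings to avoid measurable selection in dynamic programming. Closest in spirit is the stochastic Perron method of Bayraktar and S\^{\i}rbu \cite{BS12}. For diffusions in $\R^d$, they derive uniqueness from comparison by means of an infimum of upper semicontinuous stochastic supersolutions, which they reduce to a countable infimum. In Section \ref{sec:bdry} we borrow their local perturbation of a test function, which goes back to Ishii \cite{Ish87}, although we have no supermartingales to paste together. Absorbing the test function into $h$, as in \eqref{shift} below, is a device from the resolvent approach of Feng and Kurtz \cite{FK06}; see also \cite{Kra19}. Extremal payoffs are related to viscosity solutions in \cite{Kuh18} for L\'evy-type operators, and in \cite{PCP26} for sublinear local operators, in both cases on Euclidean state spaces.

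Section \ref{sec:back} gives the definitions and proves the standard facts that we need. The main theorem is proved in Section \ref{sec:main}. Sections \ref{sec:alt} and \ref{sec:bdry} treat the alternative definitions and boundary conditions, and Section \ref{sec:ex} revisits the two classes of examples in \cite{CK15}.

\section{Background}\label{sec:back}

\subsection{Martingale problems}

Let $(E,r)$ be a complete, separable metric space, and write $U(x,\rho)$ for the open ball with center $x$ and radius $\rho$. The space $C_b(E)$ of bounded continuous functions carries the supremum norm $\|\cdot\|$. A set $M\subset C_b(E)$ is \emph{separating} if probability measures on $E$ are determined by the integrals of the functions in $M$.

On the Skorohod space $D_E[0,\infty)$, let $X$ be the coordinate process, let $\F_t=\sigma(X(s):s\le t)$, and let $\theta_t$ be the shift $\omega\mapsto\omega(t+\cdot)$. Probability measures carry the topology of weak convergence. For $\lambda>0$ and $h\in C_b(E)$, set
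\[
Ih=I_\lambda h=\int_0^\infty e^{-\lambda s}h(X(s))\,ds .
\]
This function of the path is bounded by $\|h\|/\lambda$. It is continuous, because Skorohod convergence implies pointwise convergence at all but countably many times. For $t\ge0$,
\begin{equation}\label{split}
Ih=\int_0^te^{-\lambda s}h(X(s))\,ds+e^{-\lambda t}\,(Ih)\circ\theta_t .
\end{equation}

\begin{definition}
Let $A\subset C_b(E)\times C_b(E)$, not necessarily linear or single valued. A probability measure $P$ on $D_E[0,\infty)$ \emph{solves the martingale problem} for $A$ if, for all $(f,g)\in A$,
\[
M(t)=f(X(t))-f(X(0))-\int_0^tg(X(s))\,ds
\]
is an $\{\F_t\}$-martingale under $P$. The set of solutions is denoted by $\Pi$, the set of those with initial distribution $\mu$ by $\Pi_\mu$, and $\Pi_x=\Pi_{\delta_x}$. \emph{Uniqueness holds} if every $\Pi_\mu$ has at most one element. We say that $P$ \emph{starts in} $U$ if $P\{X(0)\in U\}=1$.
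\end{definition}

A cadlag process that has these martingale properties for a larger filtration also has them for its own, so its law belongs to $\Pi$.

\begin{lemma}\label{basic}
Let $P\in\Pi$.
\begin{itemize}
\item[a)] If $t\ge0$, $C\in\F_t$ and $P(C)>0$, then the law $P^{t,C}$ of $X(t+\cdot)$ under $P(\,\cdot\mid C)$ belongs to $\Pi$.
\item[b)] If $(f,g)\in A$, then $\Ex^P[I(\lambda f-g)]=\Ex^P[f(X(0))]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s<s'$ and $C'\in\F_s$ we have $C\cap\theta_t^{-1}C'\in\F_{t+s}$, and so
\[
P(C)\,\Ex^{P^{t,C}}\big[(M(s')-M(s))\mathbf 1_{C'}\big]
=\Ex^P\big[(M(t+s')-M(t+s))\mathbf 1_{C\cap\theta_t^{-1}C'}\big]=0 .
\]
This proves (a). For (b), integrate $\Ex^P[M(t)]=0$ against $\lambda e^{-\lambda t}\,dt$ and apply Fubini's theorem.
\end{proof}

The next statement is the classical Laplace transform argument for uniqueness (compare \cite[Section 4.4]{EK86}), in the form in which we will use it.

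\begin{theorem}\label{laplace}
Let $P$ and $Q$ be probability measures on $D_E[0,\infty)$ with the same initial distribution. For each $\lambda>0$, let $M_\lambda\subset C_b(E)$ be separating. Suppose that for each $\lambda>0$ and $h\in M_\lambda$ there is a bounded Borel function $u$ such that, under both $P$ and $Q$,
\begin{equation}\label{cond}
\Ex\big[(I_\lambda h)\circ\theta_t\mid\F_t\big]=u(X(t))\quad\text{a.s., for every }t\ge0 .
\end{equation}
Then $P=Q$.
\end{theorem}

\begin{proof}
We show by induction on $n$ that $P=Q$ on $\sigma(X(t_0),\dots,X(t_n))$ whenever $0=t_0<\dots<t_n$. The case $n=0$ is assumed. Suppose the claim holds for $n$, put $t=t_n$, and take $C$ in this $\sigma$-algebra with $P(C)=Q(C)>0$. For $h\in M_\lambda$,
\[
\int_0^\infty\lambda e^{-\lambda s}\,\Ex^P[h(X(t+s))\mid C]\,ds
=\int_0^\infty\lambda e^{-\lambda s}\,\Ex^Q[h(X(t+s))\mid C]\,ds ,
\]
because by \eqref{cond} the two sides are $\lambda\Ex^P[u(X(t))\mid C]$ and $\lambda\Ex^Q[u(X(t))\mid C]$. Each side is the integral of $h$ against a probability measure on $E$, so the identity holds for all $h\in C_b(E)$ and all $\lambda>0$. A bounded, right continuous function is determined by its Laplace transform. Hence, for every $s\ge0$, $X(t+s)$ has the same law under $P(\,\cdot\mid C)$ and $Q(\,\cdot\mid C)$. This completes the induction, and the finite-dimensional distributions determine the measure.
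\end{proof}

\subsection{Viscosity solutions}

We use the definitions of \cite[Section 2.2]{CK15}.

\begin{definition}\label{visc}
Let $\lambda>0$ and $h\in C_b(E)$. A bounded, upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{reso} if
\begin{equation}\label{sub}
\lambda u(x_0)-g(x_0)\le h(x_0)
\end{equation}
whenever $(f,g)\in A$ and $u-f$ attains its supremum over $E$ at $x_0$. A bounded, lower semicontinuous function $u$ is a \emph{supersolution} if the reverse inequality holds whenever $(f,g)\in A$ and $u-f$ attains its infimum at $x_0$. A \emph{viscosity solution} is a function with both properties. The \emph{comparison principle} is the statement that $u\le v$ for all subsolutions $u$ and supersolutions $v$.
\end{definition}

\begin{remark}\label{sign}
Let $A'=\{(-f,-g):(f,g)\in A\}$. Then $v$ is a supersolution for $A$ and $h$ exactly when $-v$ is a subsolution for $A'$ and $-h$. The martingale problems for $A$ and $A'$ have the same solutions, so we will only have to write proofs for subsolutions.
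\end{remark}

\section{Comparison principle and uniqueness}\label{sec:main}

Our hypotheses on the martingale problem are the following.

\begin{condition}\label{H}\hfill
\begin{itemize}
\item[a)] $\Pi_x\neq\emptyset$ for every $x\in E$.
\item[b)] If $x\in E$ and, for each $n$, $P_n\in\Pi$ starts in $U(x,1/n)$, then $\{P_n\}$ has a limit point in $\Pi_x$.
\end{itemize}
\end{condition}

\begin{remark}
Condition 3.1 of \cite{CK15} requires that the domain of $A$ be dense for uniform convergence on compact sets, that every $\Pi_\mu$ be nonempty, and that $\bigcup_{\mu\in\mathcal K}\Pi_\mu$ be compact for each compact set $\mathcal K$ of initial distributions. It implies Condition \ref{H}. Part (a) is clear. In part (b), the initial distributions $\mu_n$ of $P_n$ converge to $\delta_x$, so $\mathcal K_N=\{\delta_x\}\cup\{\mu_n:n\ge N\}$ is compact. The compact sets $\bigcup_{\mu\in\mathcal K_N}\Pi_\mu$ contain the tails of $\{P_n\}$ and decrease to $\Pi_x$, which therefore contains a limit point.
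\end{remark}

Fix $\lambda>0$. For $h\in C_b(E)$, nonempty open $U\subset E$, and $x\in E$, define
\begin{equation}\label{defR}
S(U,h)=\sup\big\{\Ex^P[Ih]:P\in\Pi\text{ starts in }U\big\},
\qquad
Rh(x)=\inf_{U\ni x}S(U,h).
\end{equation}
Since $S(U,h)$ increases with $U$, the infimum may be taken over any base of open neighborhoods of $x$.

\begin{lemma}\label{key}
Assume Condition \ref{H}(a), and let $h\in C_b(E)$. Then $Rh$ is bounded and upper semicontinuous, and for all $P\in\Pi$ and $t\ge0$,
\begin{equation}\label{dom}
\Ex^P\big[(Ih)\circ\theta_t\mid\F_t\big]\le Rh(X(t))\quad P\text{-a.s.}
\end{equation}
\end{lemma}

\begin{proof}
The suprema in \eqref{defR} are over nonempty sets, so $|Rh|\le\|h\|/\lambda$. The set $\{Rh<a\}$ is open, being the union of the open sets $U$ with $S(U,h)<a$.

Let $Y$ be an $\F_t$-measurable version of the left side of \eqref{dom}. For nonempty open $U$, consider
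\[
C=\{X(t)\in U,\ Y>S(U,h)\}\in\F_t .
\]
If $P(C)>0$, then $P^{t,C}$ belongs to $\Pi$ by Lemma \ref{basic}(a), starts in $U$, and satisfies
\[
\Ex^{P^{t,C}}[Ih]=\Ex^P[Y\mid C]>S(U,h),
\]
which contradicts \eqref{defR}. So $P(C)=0$. Now let $U$ range over a countable base of $E$. Almost surely, $Y\le S(U,h)$ for every basic set $U$ that contains $X(t)$, and this is \eqref{dom}.
\end{proof}

\begin{lemma}\label{subsol}
Assume Condition \ref{H}, and let $h\in C_b(E)$. Then $Rh$ is a subsolution and $-R(-h)$ is a supersolution of \eqref{reso}.
\end{lemma}

\begin{proof}
By Remark \ref{sign}, it suffices to treat $Rh$. Let $(f,g)\in A$, $x_0\in E$, and $q=h-\lambda f+g$. By Lemma \ref{basic}(b), $\Ex^P[Iq]=\Ex^P[Ih]-\Ex^P[f(X(0))]$ for all $P\in\Pi$. Thus, for $x\in U$, $S(U,q)$ differs from $S(U,h)-f(x)$ by at most $\sup_U|f-f(x)|$. As $f$ is continuous,
\begin{equation}\label{shift}
Rq=Rh-f .
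\end{equation}
Next choose $P_n\in\Pi$ starting in $U(x_0,1/n)$ with $\Ex^{P_n}[Iq]\to Rq(x_0)$. By Condition \ref{H}(b) and the continuity of $Iq$,
\begin{equation}\label{attain}
\Ex^P[Iq]=Rq(x_0)\quad\text{for some }P\in\Pi_{x_0}.
\end{equation}

Now suppose that $Rh-f=Rq$ attains its supremum $c$ at $x_0$. By \eqref{attain}, \eqref{split} and Lemma \ref{key} applied to $q$,
\[
c=\Ex^P[Iq]\le\Ex^P\Big[\int_0^te^{-\lambda s}q(X(s))\,ds\Big]+e^{-\lambda t}c .
\]
Subtract $e^{-\lambda t}c$, divide by $t$, and let $t\downarrow0$. Right continuity of the paths and bounded convergence give $\lambda c\le q(x_0)$. Since $c=Rh(x_0)-f(x_0)$, this is \eqref{sub} for $u=Rh$.
\end{proof}

\begin{corollary}\label{sol}
Assume Condition \ref{H} and the comparison principle for given $\lambda$ and $h$. Then $u=Rh$ satisfies \eqref{cond} under every $P\in\Pi$, and it is the only viscosity solution of \eqref{reso}.
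\end{corollary}

\begin{proof}
Lemma \ref{key}, applied to $-h$ and to $h$, gives
\[
-R(-h)(X(t))\le\Ex^P\big[(Ih)\circ\theta_t\mid\F_t\big]\le Rh(X(t))\quad P\text{-a.s.}
\]
By Lemma \ref{subsol} and comparison, $Rh\le-R(-h)$, so both inequalities are equalities. Taking $t=0$ and $P\in\Pi_x$ shows that $Rh=-R(-h)$ at every $x$. Hence $Rh$ is a viscosity solution, and comparison excludes any other.
\end{proof}

\begin{theorem}[Costantini and Kurtz]\label{main}
Assume Condition \ref{H}. Suppose that, for every $\lambda>0$, the functions $h\in C_b(E)$ for which \eqref{reso} obeys the comparison principle form a separating set $M_\lambda$. Then the martingale problem for $A$ has at most one solution in $D_E[0,\infty)$ for each initial distribution.
\end{theorem}

\begin{proof}
By Corollary \ref{sol}, Theorem \ref{laplace} applies to any $P,Q\in\Pi_\mu$.
\end{proof}

\begin{remark}
The argument for \eqref{attain} shows that, under Condition \ref{H}, $Rh$ equals the function $u_+$ of \cite{CK15}. The gain comes from taking \eqref{defR} as the definition. That argument is also the only place where compactness, or the topology of $\Pi$, is used. Any Hausdorff topology on $\Pi$ for which the maps $P\mapsto\Ex^P[I_\lambda h]$ are continuous would serve equally well.
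\end{remark}

\section{Stopped and sequential viscosity solutions}\label{sec:alt}

Section 4 of \cite{CK15} introduces two more restrictive notions of subsolution, for which the comparison principle is a weaker hypothesis. In both cases, supersolutions are obtained by the change of sign in Remark \ref{sign}. To treat them we extend Lemma \ref{key} to random times.

\begin{lemma}\label{stop}
Assume Condition \ref{H}(a). Let $\tau\ge0$ be bounded, with $\{\tau<t\}\in\F_t$ for all $t$. Then, for $P\in\Pi$ and $h\in C_b(E)$,
\[
\Ex^P[Ih]\le\Ex^P\Big[\int_0^\tau e^{-\lambda s}h(X(s))\,ds+e^{-\lambda\tau}Rh(X(\tau))\Big].
\]
\end{lemma}

\begin{proof}
The time $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$ takes finitely many values, and $\{\tau_n=t\}\in\F_t$. Applying \eqref{split} and \eqref{dom} on each of these events proves the inequality for $\tau_n$. Since $\tau_n\downarrow\tau$, the paths are right continuous and $Rh$ is upper semicontinuous, we have $\limsup_nRh(X(\tau_n))\le Rh(X(\tau))$. All terms are bounded, so Fatou's lemma gives the result.
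\end{proof}

For $(f,g)\in A$, we continue to write $q=h-\lambda f+g$, and we set $w=Rh-f$. The proof of \eqref{shift} did not use Condition \ref{H}(b), so $w=Rq$. Lemma \ref{stop} for $q$ then says that, for every constant $c$,
\begin{equation}\label{stopq}
\Ex^P[Iq]-c\le\Ex^P\Big[\int_0^\tau e^{-\lambda s}\big(q(X(s))-\lambda c\big)\,ds\Big]
+\Ex^P\big[e^{-\lambda\tau}\big(w(X(\tau))-c\big)\big].
\end{equation}

\begin{definition}
A bounded, upper semicontinuous function $u$ is a \emph{stopped subsolution} of \eqref{reso} if \eqref{sub} holds whenever $(f,g)\in A$, $x_0\in E$ and, for some strictly positive $\{\F_t\}$-stopping time $\tau_0$,
\begin{equation}\label{stoptest}
\sup_{P\in\Pi_{x_0},\ \tau}
\frac{\Ex^P[e^{-\lambda(\tau\wedge\tau_0)}(u-f)(X(\tau\wedge\tau_0))]}{\Ex^P[e^{-\lambda(\tau\wedge\tau_0)}]}=(u-f)(x_0).
\end{equation}
Here $\tau$ ranges over the $\{\F_t\}$-stopping times.
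\end{definition}

\begin{lemma}\label{substop}
Under Condition \ref{H}, $Rh$ is a stopped subsolution and $-R(-h)$ is a stopped supersolution, for every $h\in C_b(E)$.
\end{lemma}

\begin{proof}
Suppose \eqref{stoptest} holds for $u=Rh$. In \eqref{stopq}, take $c=w(x_0)$, $\tau=t\wedge\tau_0$, and $P$ as in \eqref{attain}. The left side is zero, and the last term is nonpositive by \eqref{stoptest}. Hence
\[
0\le\frac1t\,\Ex^P\Big[\int_0^{t\wedge\tau_0}e^{-\lambda s}\big(q(X(s))-\lambda c\big)\,ds\Big].
\]
Since $\tau_0>0$, the right side tends to $q(x_0)-\lambda c$ as $t\downarrow0$, and \eqref{sub} follows.
\end{proof}

\begin{definition}
A bounded, upper semicontinuous function $u$ is a \emph{sequential subsolution} of \eqref{reso} if $\limsup_n(\lambda u-g-h)(y_n)\le0$ whenever $(f,g)\in A$ and $(u-f)(y_n)\to\sup(u-f)$.
\end{definition}

The hypotheses of the next lemma follow from those of \cite[Lemma 4.7]{CK15}, because the exit time used there is at most our $\sigma_\varepsilon$.

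\begin{lemma}\label{subseq}
Let $\sigma_\varepsilon=\varepsilon\wedge\inf\{t:r(X(t),X(0))>\varepsilon\}$. Assume Condition \ref{H}(a), that $\inf_{P\in\Pi}\Ex^P[\sigma_\varepsilon]>0$ for all $\varepsilon>0$, and that $f$ and $g$ are uniformly continuous for all $(f,g)\in A$. Then $Rh$ is a sequential subsolution and $-R(-h)$ is a sequential supersolution, for every uniformly continuous $h\in C_b(E)$.
\end{lemma}

\begin{proof}
Suppose $w(y_n)\to c=\sup w$, and let $\eta$ be a modulus of continuity of $q$. Choose $P_n\in\Pi$ starting in $U(y_n,1/n)$ with $\Ex^{P_n}[Iq]\ge w(y_n)-1/n$. For $n\ge1/\varepsilon$, \eqref{stopq} with $\tau=\sigma_\varepsilon$ gives
\[
w(y_n)-c-\frac1n\le\big(q(y_n)+\eta(2\varepsilon)-\lambda c\big)\,
\Ex^{P_n}\Big[\int_0^{\sigma_\varepsilon}e^{-\lambda s}\,ds\Big].
\]
The left side tends to zero, and the expectation is at least $e^{-\lambda\varepsilon}\inf_{P\in\Pi}\Ex^P[\sigma_\varepsilon]>0$. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $\liminf_nq(y_n)\ge\lambda c$. This is the required inequality, because $\lambda Rh-g-h=\lambda w-q$.
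\end{proof}

\begin{theorem}
Theorem \ref{main} remains true if the comparison principle refers to stopped semisolutions. With the hypotheses of Lemma \ref{subseq} in place of Condition \ref{H}, it remains true if the comparison principle refers to sequential semisolutions and $M_\lambda$ is restricted to uniformly continuous functions.
\end{theorem}

\begin{proof}
In the proof of Corollary \ref{sol}, replace Lemma \ref{subsol} by Lemma \ref{substop} or Lemma \ref{subseq}. Then apply Theorem \ref{laplace}.
\end{proof}

\section{Uniqueness with boundary conditions}\label{sec:bdry}

Let $E_0\subset E$ be open, with $\partial E_0$ partitioned into Borel sets $E_1,\dots,E_m$. The state space is now $\Eb_0$. Let $\D\subset C_b(\Eb_0)$ be a linear space containing the constants, and let $A,B_1,\dots,B_m:\D\to C_b(\Eb_0)$ be linear maps that vanish on the constants. This is the setting of \cite[Section 5]{CK15}, except that $E$ need not be compact. We allow $E_0=E$ and $m=0$, which gives an ordinary martingale problem.

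\begin{definition}\label{cmp}
A cadlag process $X$ in $\Eb_0$ solves the \emph{constrained martingale problem} if it is adapted to a filtration $\{\G_t\}$ for which there are adapted, continuous, nondecreasing processes $\gamma_1,\dots,\gamma_m$ such that $\gamma_k(t)=\int_0^t\mathbf 1_{\Eb_k}(X(s-))\,d\gamma_k(s)$ and, for all $f\in\D$,
\[
M_f(t)=f(X(t))-f(X(0))-\int_0^tAf(X(s))\,ds-\sum_{k=1}^m\int_0^tB_kf(X(s-))\,d\gamma_k(s)
\]
is a $\{\G_t\}$-martingale. In this section, $\Pi$ is the set of laws of such processes $X$.
\end{definition}

The corresponding boundary value problem is
\begin{equation}\label{creso}
\lambda u-Au=h\ \text{ on }E_0,\qquad -B_ku=0\ \text{ on }E_k,\quad k=1,\dots,m .
\end{equation}

\begin{definition}
A bounded, upper semicontinuous function $u$ on $\Eb_0$ is a \emph{subsolution} of \eqref{creso} if, whenever $f\in\D$ and $u-f$ attains its supremum at $x_0$,
\begin{equation}\label{csub}
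\lambda u(x_0)-Af(x_0)\le h(x_0)
\quad\text{or}\quad
B_kf(x_0)\ge0\ \text{ for some $k$ with }x_0\in\Eb_k .
\end{equation}
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution with $h$ replaced by $-h$.
\end{definition}

\begin{condition}\label{Hc}\hfill
\begin{itemize}
\item[a)] $\Pi_x\ne\emptyset$ for every $x\in\Eb_0$.
\item[b)] For all $x\in\Eb_0$ and $\rho>0$, there is $\varphi\in\D$ such that $\varphi(x)<0$, and $\varphi(y)\ge0$ whenever $r(y,x)\ge\rho$.
\end{itemize}
\end{condition}

Part (b) holds if $\D$ is uniformly dense: approximate $(r(\cdot,x)\wedge\rho)-\rho/2$ to within $\rho/4$. So Condition \ref{Hc} follows from parts (a) and (b) of \cite[Condition 5.6]{CK15}, which ask for density and existence. The other two parts of that condition, compactness of $\Pi$ and finiteness of $\Ex[\int_0^\infty e^{-\lambda t}\,d\gamma_k(t)]$, will not be used.

Lemma \ref{basic}(a) holds for the present $\Pi$. Indeed, after conditioning on an event of positive probability in $\G_t$, the processes $X(t+\cdot)$ and $\gamma_k(t+\cdot)-\gamma_k(t)$ satisfy Definition \ref{cmp} with the filtration $\{\G_{t+s}\}_{s\ge0}$. Define $Rh$ by \eqref{defR}. Lemmas \ref{key} and \ref{stop} remain valid, since their proofs used only Lemma \ref{basic}(a) and $\Pi_x\neq\emptyset$.

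\begin{lemma}\label{csubsol}
Under Condition \ref{Hc}, $Rh$ is a subsolution and $-R(-h)$ is a supersolution of \eqref{creso}, for every $h\in C_b(\Eb_0)$.
\end{lemma}

\begin{proof}
It suffices to treat $u=Rh$. Let $u-f$ attain its supremum at $x_0$. After adding a constant to $f$, we have $u\le f$ and $u(x_0)=f(x_0)$. Suppose that \eqref{csub} fails. By continuity there are $\delta,\rho>0$ such that, with $V=\{x\in\Eb_0:r(x,x_0)\le\rho\}$,
\[
\lambda f-Af\ge h+\delta\ \text{ on }V,\qquad
B_kf\le-\delta\ \text{ on }V\cap\Eb_k,\quad k=1,\dots,m .
\]
(We take $\rho$ so small that $V\cap\Eb_k$ is empty when $x_0\notin\Eb_k$.) Let $\varphi$ be given by Condition \ref{Hc}(b) for $x_0$ and $\rho$, and put $\psi=f+\varepsilon\varphi$. Since $\varphi$, $A\varphi$ and $B_k\varphi$ are bounded, for small $\varepsilon>0$ we have
\begin{gather}
\lambda\psi-A\psi\ge h\ \text{ on }V,\qquad B_k\psi\le0\ \text{ on }V\cap\Eb_k,\label{inside}\\
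u\le\psi\ \text{ on }\{r(\cdot,x_0)\ge\rho\},\qquad\psi(x_0)<u(x_0).\label{outside}
\end{gather}

Let $X$ be any solution, let $T>0$, and set $\tau=T\wedge\inf\{t\ge0:X(t)\notin V\}$. As $V$ is closed and $X$ is right continuous, $\{\tau<t\}\in\sigma(X(s):s\le t)$. The process $e^{-\lambda t}M_\psi(t)+\lambda\int_0^te^{-\lambda s}M_\psi(s)\,ds$ is a right continuous martingale that starts at zero. By integration by parts, it equals
\[
e^{-\lambda t}\psi(X(t))-\psi(X(0))+\int_0^te^{-\lambda s}(\lambda\psi-A\psi)(X(s))\,ds
-\sum_{k=1}^m\int_0^te^{-\lambda s}B_k\psi(X(s-))\,d\gamma_k(s).
\]
For $0<s<\tau$, both $X(s)$ and $X(s-)$ lie in $V$, and the measures $d\gamma_k$ have no atoms. So optional sampling and \eqref{inside} give
\[
\Ex\Big[\int_0^\tau e^{-\lambda s}h(X(s))\,ds+e^{-\lambda\tau}\psi(X(\tau))\Big]\le\Ex[\psi(X(0))].
\]
On $\{\tau<T\}$ we have $r(X(\tau),x_0)\ge\rho$, and hence $u(X(\tau))\le\psi(X(\tau))$. Together with Lemma \ref{stop}, this yields
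\[
\Ex[Ih]\le\Ex[\psi(X(0))]+e^{-\lambda T}\|u-\psi\| .
\]
Let $T\to\infty$. Since the solution was arbitrary, $S(U,h)\le\sup_U\psi$ for every nonempty $U$ open in $\Eb_0$. Therefore $u(x_0)\le\psi(x_0)$, which contradicts \eqref{outside}.
\end{proof}

The following result contains Theorem 5.11 of \cite{CK15}.

\begin{theorem}\label{cmain}
Assume Condition \ref{Hc}. Suppose that, for every $\lambda>0$, the functions $h\in C_b(\Eb_0)$ for which \eqref{creso} obeys the comparison principle form a separating set. Then the law of a solution $X$ of the constrained martingale problem is determined by the law of $X(0)$.
\end{theorem}

\begin{proof}
In the proof of Corollary \ref{sol}, replace Lemma \ref{subsol} by Lemma \ref{csubsol}. Then apply Theorem \ref{laplace}.
\end{proof}

\section{Examples}\label{sec:ex}

For both classes of examples in \cite[Section 6]{CK15}, Condition \ref{Hc}(b) is immediate. Existence and comparison are then the only inputs needed for uniqueness.

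\subsection{Reflecting diffusions}

Let $E_0\subset\R^d$ be bounded and open, let $\D=C^2(\Eb_0)$, and let
\[
Af=\tfrac12\operatorname{tr}(\sigma\sigma^TD^2f)+b\cdot\nabla f,\qquad B_kf=l_k\cdot\nabla f,
\]
with coefficients continuous on $\Eb_0$. The function $\varphi(y)=|y-x|^2-\rho^2$ verifies Condition \ref{Hc}(b), whatever the shape of the boundary and the directions $l_k$. In \cite[Section 6.1]{CK15}, for a class of reflection fields that become tangential on part of the boundary, existence is proved and a comparison principle for Lipschitz $h$ is quoted. Given these two facts, Theorem \ref{cmain} yields uniqueness without the time change argument used there to prove that $\Pi$ is compact.

\subsection{Jump diffusions}

Let $E_0=E=\R^d$ and $m=0$, and let $\D$ be spanned by $C_c^2(\R^d)$ and the constants. Let $A:\D\to C_b(\R^d)$ be linear with $A1=0$, for example an integro-differential operator of the type in \cite[Section 6.2]{CK15}. Any $\varphi\in C_c^2(\R^d)$ supported in $U(x,\rho)$ with $\varphi(x)=-1$ verifies Condition \ref{Hc}(b). By Theorem \ref{cmain}, uniqueness follows from the existence of a cadlag solution from every point and from comparison for a separating class of $h$, for each $\lambda>0$. No tightness estimate has to be checked.

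\end{document}
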